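\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\rho}{\varrho}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\let\le\leqslant
\let\ge\geqslant
\def\d{\,{\rm d}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\ZZ{\mathcal Z}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\ep{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{BUILDING MAXIMAL, NON-COMPLEMENTABLE BROWNIAN MOTIONS WITH REFLECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a linear Brownian motion in the filtration $\ZZ$ of a planar
Brownian motion. If $B$ is complementable, that is, if $\ZZ$ is generated by
$B$ and an independent Brownian motion, then $B$ is maximal: no linear
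$\ZZ$-Brownian motion has a strictly larger filtration. Brossard, \'Emery and
Leuridan asked in 2009 whether the converse holds.

We show that it does not, in any dimension and codimension. Our first
counterexample cannot be complemented on any time interval, even when the past
is given. The second one can be complemented after every positive time, but not
from time $0$. More generally, maximality puts no restriction on the set of
times after which a complement exists. All the examples are obtained by
reflecting one component of the ambient Brownian motion at countably many times.
\end{abstract}

\noindent\textbf{MSC 2020:} 60J65, 60G44, 60G07.\\
Keywords: Brownian filtrations, maximality, complementability, reflection
principle.

\section{Introduction}

Let $Z=(X,Y)$ be a Brownian motion in $\R^k\times\R^l$ started at $0$, where
$k,l\ge1$; the reader may keep $k=l=1$ in mind. Write $\FF^W$ for the natural
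filtration of a process $W$, and set $\ZZ=\FF^Z$. If $H$ is a progressively
measurable process with values in $\{-1,1\}$, then
\begin{equation}\label{form}
B=\int_0^\cdot H_s\d X_s
\end{equation}
is a $k$-dimensional $\ZZ$-Brownian motion. Such a transformation may waste
information. For instance, when $k=1$ and $H=\sgn X$, the filtration of $B$ is
that of $|X|$.

There are two natural ways of saying that a $k$-dimensional $\ZZ$-Brownian
motion $B$ wastes nothing. It is {\it maximal} if every $k$-dimensional
$\ZZ$-Brownian motion whose filtration contains $\FF^B$ generates exactly
$\FF^B$. It is {\it complementable} if there is an $l$-dimensional Brownian
motion $C$, independent of $B$, such that $\ZZ_t=\FF^B_t\vee\FF^C_t$ for all $t$.

These notions were studied by Brossard and Leuridan in~\cite{BL08}, then with
\'Emery in~\cite{BEL09}; see~\cite{Leuridan} for an account in any dimension.
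The known links between them involve the enlarged filtration
$$\GG_t=\FF^B_\infty\vee\ZZ_t .$$
We recall them for comparison only, since our proofs do not use them.

\begin{theorem}[\cite{BL08,BEL09,Leuridan}]\label{known}
If $B$ is complementable, then $B$ is maximal. If $B$ is maximal, then it has
the exchange property $\bigcap_{s>0}\GG_s=\FF^B_\infty$. Conversely, the
exchange property implies maximality when there is a $\ZZ$-Brownian motion
$(B,C)$ such that $\ZZ_t=\ZZ_s\vee\FF^B_t\vee\FF^C_t$ for all $t>s>0$.
\end{theorem}

Whether every maximal Brownian motion is complementable is left open
in~\cite{BEL09}. The main example of that paper, the Brownian motion which
drives the angular part of a planar Brownian motion, later turned out to be
complementable~\cite{BEL14}. The analogous question has a negative answer for
factors of Bernoulli shifts (Ornstein~\cite{Ornstein}) and for poly-adic
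filtrations in discrete time (see Leuridan~\cite{Leuridan}). We know of no
answer for Brownian motion, and the purpose of this paper is to give one.

To measure how badly complementability may fail, say that $B$ is
{\it complementable after $s$} if there is an $l$-dimensional Brownian motion
$C$, independent of $\GG_s$, such that
$$\ZZ_{s+t}=\ZZ_s\vee\FF^B_{s+t}\vee\FF^C_t\quad\text{for all }t\ge0.$$
Let $J(B)$ be the set of these times $s\ge0$. Thus $B$ is complementable if and
only if $0\in J(B)$. If $s\in J(B)$, the later increments of $C$ provide a
complement after any later time. Hence $J(B)$ is empty or is a half-line. Our
theorem says that maximality implies nothing more.

\begin{theorem}\label{main}
Let $J$ be one of the sets $\emptyset$, $[a,+\infty[$ or $]a,+\infty[$, where
$a\ge0$. There exists a maximal Brownian motion $B$, of the form~\eqref{form},
such that $J(B)=J$. In particular, for all $k,l\ge1$, some maximal Brownian
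motions are not complementable.
\end{theorem}

The example with $J=\,]0,+\infty[$ satisfies the sufficient condition in
theorem~\ref{known}, so that condition is strictly weaker than
complementability. The example with $J=\emptyset$ shows that it is strictly
stronger than maximality. Note also that $J(B)$ is invariant under the
automorphisms of the filtered probability space. So the maximal Brownian motions
fall into a continuum of isomorphism classes, while the complementable ones form
a single class.

Our use of reflections has a parallel in a paper of Brossard and Leuridan on another subject, the
characterisation of Ocone martingales~\cite{BL13}. To analyse an unknown law,
they collect reflections at stopping times which preserve it, compose them to
act on a sequence of signs, and deduce a martingale property from the resulting
symmetries. We use reflections which preserve the conditional law of $Z$ given $B$. We
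choose $B$ so that it is unchanged when $X$ is reflected at any zero of the
first coordinate of $Y$. Composing these reflections yields the exchange
property. The same reflections produce a $\GG$-martingale living on four
half-lines, which a theorem of Tsirelson forbids when a complement exists.

Two ideas are borrowed from other works. Hiding one sign by revealing only products of
consecutive signs is the mechanism of Tsirelson's
equation~\cite{Tsirelson75,Yor}. The second example rests on Vershik's
split-word process and on his counting argument~\cite{Vershik}, see
also~\cite{Smorodinsky,ES}. Using a process which becomes non-standard after
conditioning is also the principle of the discrete-time counterexample
in~\cite{Leuridan}.

Section~\ref{s.indep} contains a test for maximality which requires no
complement. The case $J=\emptyset$ is treated in section~\ref{s.zeros}, except
for the exchange property, which is proved in section~\ref{s.key}. The case of
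an open half-line occupies section~\ref{s.fixed}, and section~\ref{s.main}
completes the proof of theorem~\ref{main}.

We work on the canonical space of $Z$, with the Wiener measure $P$. All
$\sigma$-fields are completed, and identities between random variables hold
almost surely. For a path $w$, we denote by $w^1$ its first coordinate and set
$\theta_sw=w(s+\cdot)-w(s)$. The reflection at time $r$ is the map $\rho_r$
given by $\rho_r(w)(t)=2w(t\wedge r)-w(t)$. By convention, $\sgn 0=1$.

\section{Independence properties}\label{s.indep}

The following standard facts will be used several times.

\begin{lemma}\label{indep}
Let $\cA$ and $\cD$ be independent $\sigma$-fields, and let $\cB\subset\cA$ be
a $\sigma$-field.
\begin{enumerate}
\item One has $\cA\cap(\cB\vee\cD)=\cB$.
\item If $\psi$ is bounded and $\cB\vee\cD$-measurable, then
$\E[\psi|\cA]=\E[\psi|\cB]$.
\item If $(\cB_n)$ is a non-increasing sequence of sub-$\sigma$-fields of
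$\cA$, then $\bigcap_n(\cB_n\vee\cD)=(\bigcap_n\cB_n)\vee\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ and $h$ be bounded, and measurable for $\cA$ and $\cD$ respectively.
Then $\E[fh|\cB\vee\cD]=\E[f|\cB]\,h$ and $\E[fh|\cA]=f\,\E[h]$. The first
formula with $h=1$ gives point~1. The second one with $f$ measurable for $\cB$
gives point~2. The first formula and backward martingale convergence show that
the conditional expectations given the two $\sigma$-fields of point~3 agree on
the products $fh$, which are total in $L^2(\cA\vee\cD)$.
\end{proof}

Let $B$ be of the form~\eqref{form}. Then $X=\int H\d B$, and $(B,Y)$ is a
$\ZZ$-Brownian motion by L\'evy's characterisation. Therefore $\ZZ_s$,
$\theta_sB$ and $\theta_sY$ are independent. It follows that
\begin{equation}\label{basic}
\theta_sY\text{ is independent of }\GG_s,\qquad\text{and}\qquad
\ZZ_s\cap\FF^B_\infty=\FF^B_s .
\end{equation}

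Say that an interval $[s,t]$ is {\it readable} if there is an event
$A\in\ZZ_s\vee\FF^Y_\infty$ such that $P[A|\ZZ_s]>0$ almost surely and
$\one_AX_u$ is measurable for $\GG_s\vee\FF^Y_\infty$ for every $u\in[s,t]$.
The point of the next lemma is that $A$ is allowed to be small.

\begin{lemma}\label{test}
Let $a\ge0$. Assume that $[s,t]$ is readable whenever $t>s>a$, and that
$\bigcap_{s>a}\GG_s\subset\FF^B_\infty\vee\FF^Y_\infty$. Then $B$ is maximal.
\end{lemma}

\begin{proof}
Let $B'$ be a $k$-dimensional $\ZZ$-Brownian motion whose filtration contains
$\FF^B$. By predictable representation, $B=\int K\d B'$ for some process $K$ of
$k\times k$ matrices. These matrices are orthogonal since $B$ is a Brownian
motion. Hence $B'=\int K^\top\d B$ has zero bracket with $Y$, and $(B',Y)$ is a
$\ZZ$-Brownian motion.

Fix $t>s>a$ and an event $A$ as above. Let $\phi$ be bounded and
$\FF^{B'}_t$-measurable. Since $\phi$ is a function of the path of $Z$ on
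$[0,t]$, the product $\phi\one_A$ is measurable for
$\GG_s\vee\sigma(\theta_sY)$. The $\sigma$-field
$\cA=\ZZ_s\vee\FF^{B'}_\infty$ contains $\GG_s$ and is independent of
$\theta_sY$. Two applications of lemma~\ref{indep}, point~2, give
$$\phi\,P[A|\ZZ_s]=\E[\phi\one_A|\cA]=\E[\phi\one_A|\GG_s].$$
Dividing by $P[A|\ZZ_s]$, we see that $\phi$ is $\GG_s$-measurable.

As $s$ and $t$ are arbitrary,
$\FF^{B'}_\infty\subset\FF^B_\infty\vee\FF^Y_\infty$. But $Y$ is independent of
$B'$, so $\FF^{B'}_\infty=\FF^B_\infty$ by lemma~\ref{indep}, point~1. Finally,
$\FF^{B'}_t\subset\ZZ_t\cap\FF^B_\infty=\FF^B_t$ for all $t\ge0$.
\end{proof}

\section{Reflections at the zeros of $Y^1$}\label{s.zeros}

Write $y=Y^1$, and set
$$g_t=\sup\{u\le t:y_u=0\},\qquad d_t=\inf\{u\ge t:y_u=0\}.$$
For a path $w$, a time $g$ and $n\in\mathbb Z$, let
$$\ep_n(w,g)=\sgn\big(w^1(g+2^n)-w^1(g+2^{n-1})\big).$$
When $y_t\ne0$, let $n(t)$ be the integer $n$ such that
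$2^n<t-g_t\le2^{n+1}$, and put
$$H_t=\ep_{n(t)}(X,g_t).$$
When $y_t=0$, put $H_t=1$. In words, each excursion interval of $y$ is cut at
the dyadic ages, and on each piece, $H$ is the sign of the increment of $X^1$
over the preceding piece. This process is progressively measurable. In this
section and the next one, $B=\int H\d X$.

\begin{proposition}\label{first}
The Brownian motion $B$ is maximal. For any $t>s\ge0$, there is no
finite-dimensional Brownian motion $(C_u)_{0\le u\le t-s}$, independent of
$\GG_s$, such that $\GG_{s+u}=\GG_s\vee\FF^C_u$ for all $u\in[0,t-s]$. In
particular, $J(B)=\emptyset$.
\end{proposition}

The dependence on $Y$ is essential. If $g_t$ were replaced by $0$, then $B$
would be an even adapted functional of $X$, so $X$ would have a strictly larger
filtration.

We first express the stochastic integrals path by path. Let
$D_m=\{u:u-g_u>2^{-m}\}$. On a bounded time interval, $\one_{D_m}H$ is an
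adapted step process with finitely many jumps. Hence the integrals in
\begin{equation}\label{approx}
B=\lim_{m\to\infty}\int_0^\cdot\one_{D_m}H\d X,\qquad
X=\lim_{m\to\infty}\int_0^\cdot\one_{D_m}H\d B
\end{equation}
are finite sums of signed increments. The convergence holds in probability,
locally uniformly in time, because the zero set of $y$ has Lebesgue measure $0$.

Both $X$ and $B$ are independent of $Y$. So, almost surely, none of the
increments defining $\ep_n(X,g)$ and $\ep_n(B,g)$ vanishes when $g$ is the left
end of an excursion interval $]g,d[$ of $y$. By~\eqref{approx},
\begin{equation}\label{cocycle}
\ep_{n+1}(B,g)=\ep_n(X,g)\,\ep_{n+1}(X,g)\qquad\text{if }g+2^{n+1}\le d .
\end{equation}
Define signs $\pi_n(B,g)$ for $n\in\mathbb Z$ by $\pi_0=1$ and
$\pi_{n+1}=\pi_n\,\ep_{n+1}(B,g)$. Set
$$U_t=\pi_{n(t)}(B,g_t)\,H_t\quad\text{if }y_t\ne0,\qquad
U_t=1\quad\text{otherwise}.$$
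By~\eqref{cocycle}, $U$ is constant on each excursion interval; we call its
value the {\it label} of the excursion. For $n<0$, the sign $\pi_n(B,g)$
involves the path of $B$ up to time $g+1$. So $U$ anticipates on $\ZZ$, but it
is adapted to $\GG$.

Let $\tau$ be a finite $\FF^Y_\infty$-measurable time such that $y_\tau=0$, and
set $R_\tau(X,Y)=(\rho_\tau(X),Y)$. These reflections act on the labels as
follows.

\begin{lemma}\label{reflect}
The map $R_\tau$ preserves $P$, and $B\circ R_\tau=B$. It keeps the labels of
the excursions before $\tau$ and changes the labels of those after $\tau$. If
$\phi$ is measurable for $\GG_s\vee\FF^Y_\infty$, then $\phi\circ R_\tau=\phi$
on $\{\tau\ge s\}$.
\end{lemma}

\begin{proof}
Given $Y$, the time $\tau$ is fixed and $X$ is a Brownian motion, so $P$ is
preserved. No excursion interval straddles $\tau$. On the excursions before
$\tau$, neither $H$ nor the increments of $X$ are modified. On the later ones,
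both change sign. Hence the first sums in~\eqref{approx} are invariant, and so
is their limit $B$. The assertion on labels now follows from the definition of
$U$. Lastly, $\phi$ is a function of $B$, of $Y$ and of the path of $X$ on
$[0,s]$, none of which is modified when $\tau\ge s$.
\end{proof}

As in~\cite{BL13}, symmetry yields a martingale.

\begin{corollary}\label{spider}
The process $V=(y,\,U|y|,\,Uy)$ is a continuous $\GG$-martingale. It takes its
values in the union of the four half-lines $\R_+(e,e',ee')$, where
$e,e'\in\{-1,1\}$.
\end{corollary}

\begin{proof}
One has $V=|y|\,(e,U,eU)$ with $e=\sgn y$. This gives the range of $V$, and
also its continuity, since $e$ and $U$ are constant on excursion intervals.
By~\eqref{basic}, $y$ is a $\GG$-martingale.

Let $f$ be the identity or the absolute value on $\R$. For $t>s$,
$$U_tf(y_t)=U_sf(y_{t\wedge d_s})+U_tf(y_t)\one_{[d_s\le t]}.$$
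The map $R_{d_s}$ changes the sign of the last term and fixes every
$\GG_s$-measurable variable. So the conditional expectation of this term given
$\GG_s$ is $0$. On the other hand, $f(y_{t\wedge d_s})$ is equal to
$y_{t\wedge d_s}$ or to $\sgn(y_s)\,y_{t\wedge d_s}$, according to the choice
of $f$. By optional stopping, its conditional expectation is $f(y_s)$.
\end{proof}

We shall compare this with Tsirelson's theorem on triple points, in the form
given by Barlow, \'Emery, Knight, Song and Yor.

\begin{theorem}[\cite{Tsirelson97,BEKSY}]\label{triple}
Let $v_1,\dots,v_n$ be $n\ge3$ vectors which span $\R^{n-1}$ and have sum $0$.
In the natural filtration of a finite-dimensional Brownian motion, a continuous
martingale which starts at $0$ and stays in $\R_+v_1\cup\dots\cup\R_+v_n$ is
identically $0$.
\end{theorem}

The four vectors of corollary~\ref{spider} are the vertices of a regular
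tetrahedron centred at $0$, so they satisfy this assumption. The last
ingredient is the exchange property, which holds here at all times. Its proof
is postponed to section~\ref{s.key}.

\begin{proposition}\label{key}
For every $s\ge0$, one has $\bigcap_{r>s}\GG_r=\GG_s$.
\end{proposition}

\begin{proof}[Proof of proposition~\ref{first}]
Let $t>s>0$ and $A=\{d_s>t\}$. Since $y_s\ne0$ almost surely, $P[A|\ZZ_s]>0$.
On $A$, formula~\eqref{cocycle} gives
$$H_u=H_s\prod_{n(s)<j\le n(u)}\ep_j(B,g_s)\qquad\text{for }u\in[s,t],$$
and $X_u-X_s$ is the corresponding finite sum of signed increments of $B$. Thus
\begin{equation}\label{read}
\one_{[d_s>t]}X_u\text{ is measurable for }\ZZ_s\vee\FF^B_t\vee\FF^Y_t
\text{ when }s\le u\le t .
\end{equation}
So $[s,t]$ is readable. By proposition~\ref{key} and lemma~\ref{test} with
$a=0$, $B$ is maximal.

Now let $t>s\ge0$, and suppose that a Brownian motion $C$ as in the statement
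exists. The process
$$N_u=V_{s+u}-V_{(s+u)\wedge d_s}=V_{s+u}\one_{[s+u\ge d_s]},
\qquad 0\le u\le t-s,$$
is a continuous martingale in the filtration $(\GG_s\vee\FF^C_u)$. It starts at
$0$, stays in the four half-lines, and $\sup_u|N_u|$ is integrable.

We remove $\GG_s$ by conditioning. This $\sigma$-field is generated by
$\alpha=(B,Z_{\cdot\wedge s})$, which is independent of $C$. Write
$N=F(\alpha,C)$, where $F$ is a Borel map with values in the space of
continuous paths. For each rational $u$, $N_u$ is almost surely a function of
$(\alpha,C_{\cdot\wedge u})$. The martingale property amounts to countably many
identities $\E[(N_v-N_u)h(C_{\cdot\wedge u})|\alpha]=0$, with $u<v$ rational
and $h$ the indicator of a set in a countable generating algebra. By Fubini's
theorem, for almost every value $\alpha_0$ of $\alpha$, the process
$F(\alpha_0,C)$ is therefore a continuous $\FF^C$-martingale which starts at
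$0$ and stays in the four half-lines. Extend it as a constant after time $t-s$.
By theorem~\ref{triple}, it vanishes.

Hence $N=0$. This is absurd, since $|N_{t-s}|=\sqrt3\,|y_t|>0$ almost surely on
the event $\{d_s<t\}$, which has positive probability.
\end{proof}

\section{Proof of proposition~\ref{key}}\label{s.key}

Fix $s\ge0$ and set $\KK=\GG_s\vee\FF^Y_\infty$. Almost surely, no excursion of
$y$ starts exactly at time $s$. Let $]g^i,d^i[$, $i\ge1$, be the excursion
intervals which start after $s$. We rank them according to the first term of a
fixed enumeration of the rationals that they contain, so that $g^i$ and $d^i$
are $\FF^Y_\infty$-measurable. Let $U^i$ be their labels.

\begin{lemma}\label{total}
The variables $\psi\prod_{i\in I}U^i$, where $\psi$ is bounded and
$\KK$-measurable and $I$ is a finite set of indices, are total in
$L^2(\ZZ_\infty)$.
\end{lemma}

\begin{proof}
The labels of the excursions which start before $s$ are given by
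$(U_u)_{u\le s}$, which is $\GG_s$-measurable. So $\KK$ and the $U^i$ determine
$B$, $Y$ and the whole process $U$. They determine $H$ by the definition of
$U$, and then $X$ by~\eqref{approx}. Hence
$\ZZ_\infty=\KK\vee\sigma(U^i,i\ge1)$. Every function of finitely many signs is
a linear combination of their products, and the result follows.
\end{proof}

Composing two reflections isolates one label. By lemma~\ref{reflect}, the map
$$S_i=R_{g^i}\circ R_{d^i}$$
preserves $P$ and every $\KK$-measurable variable, changes $U^i$ into $-U^i$,
and keeps all the other labels.

\begin{corollary}\label{invariant}
A bounded random variable which is invariant by all the maps $S_i$ is
$\KK$-measurable.
\end{corollary}

\begin{proof}
Let $\phi$ be such a variable. Then $\phi_0=\phi-\E[\phi|\KK]$ is invariant
too. The variable $\phi_0\psi\prod_{i\in I}U^i$ has mean $0$ when $I$ is empty.
When $i\in I$, it is changed into its opposite by $S_i$, so its mean is $0$
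again. By lemma~\ref{total}, $\phi_0=0$.
\end{proof}

Let now $\phi$ be bounded and $\GG_r$-measurable for all $r>s$. By
lemma~\ref{reflect}, $\phi\circ S_i=\phi$ on $\{g^i\ge r\}$. Since $g^i>s$,
letting $r$ decrease to $s$ shows that $\phi\circ S_i=\phi$. By
corollary~\ref{invariant}, $\phi$ is $\KK$-measurable.

For $r>s$, one has $\KK=(\GG_s\vee\FF^Y_r)\vee\sigma(\theta_rY)$, where
$\GG_s\vee\FF^Y_r\subset\GG_r$ and $\theta_rY$ is independent of $\GG_r$. By
lemma~\ref{indep}, point~1, $\phi$ is measurable for
$$\GG_s\vee\FF^Y_r=\GG_s\vee\FF^{\theta_sY}_{r-s}.$$
The Brownian motion $\theta_sY$ is independent of $\GG_s$. So point~3 of the
same lemma and Blumenthal's law show that $\phi$ is $\GG_s$-measurable, as
required. \qed

\section{Reflections at fixed times}\label{s.fixed}

We now build an example where the obstruction is concentrated at one instant
$a\ge0$. The letters $H$, $B$ and $\GG$ refer to this new example until the end
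of the section.

For $n\ge0$, set $t_n=a+2^{-n}$ and cut $]t_{n+1},t_n]$ into $1+5\cdot2^n$
intervals of equal length, open on the left. Let $\eta_n$ be the sign of the
increment of $Y^1$ over the first one. The signs of the increments of $X^1$
over the other ones form a word $\xi_n\in\{-1,1\}^{5\cdot2^n}$.

For a word $w$ of even length, let $w[-1]$ and $w[1]$ be its first and second
halves. More generally, for $e=(e_1,\dots,e_j)\in\{-1,1\}^j$, write
$w[e]=w[e_1]\cdots[e_j]$ for the subword obtained by $j$ successive halvings.

On the last $5\cdot2^n$ subintervals of $]t_{n+1},t_n]$, let the successive
values of $H$ be the letters of $\xi_{n+1}[\eta_n]$. Set $H=1$ at all other
times. Then $H$ is predictable, and we put $B=\int H\d X$.

\begin{proposition}\label{second}
The Brownian motion $B$ is maximal, and $J(B)=\,]a,+\infty[$.
\end{proposition}

For $s>a$, the half-line $]s,+\infty[$ splits into finitely many deterministic
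intervals, on each of which $H$ is a function of the path of $Z$ before that
interval. Since $X=\int H\d B$, an induction over these intervals gives
\begin{equation}\label{after}
\ZZ_t=\ZZ_s\vee\FF^B_t\vee\FF^Y_t\qquad\text{for }t\ge s>a .
\end{equation}
Note also that $B=X$ on $[0,a]$, so $\GG_a=\FF^B_\infty\vee\FF^Y_a$.

Let $\beta_n$ be the word defined like $\xi_n$, with $B$ in place of $X$. Words
being multiplied letter by letter, one has $\xi_n=\beta_n\,\xi_{n+1}[\eta_n]$.
By iteration, for $n>m$,
\begin{equation}\label{leaves}
\xi_m=L_{m,n}(\eta_{n-1},\dots,\eta_m),\qquad\text{where }
L_{m,n}(e)=c_{m,n}(e)\,\xi_n[e].
\end{equation}
Here $c_{m,n}(e)$ is a product of subwords of $\beta_m,\dots,\beta_{n-1}$,
hence a function of $e$ and $\theta_{t_n}B$. In particular, the random map
$L_{m,n}$ is $\GG_{t_n}$-measurable.

\begin{lemma}\label{uniform}
Given $\GG_a$, the words $L_{m,n}(e)$, $e\in\{-1,1\}^{n-m}$, are independent
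and uniformly distributed.
\end{lemma}

\begin{proof}
For $p>n$, the word $\xi_p$ is uniform and independent of
$\ZZ_a\vee\sigma(\theta_{t_p}B,\theta_{t_p}Y)$. By~\eqref{leaves} applied to
the pair $(n,p)$, the same is true of $\xi_n$. As $p\to\infty$, these
$\sigma$-fields increase to $\FF^B_\infty\vee\FF^Y_\infty$. So $\xi_n$ is
uniform and independent of $\GG_a$. It remains to observe that the subwords
$\xi_n[e]$ are disjoint and that the $c_{m,n}(e)$ are $\GG_a$-measurable.
\end{proof}

\begin{corollary}\label{exchange}
One has $\bigcap_{s>a}\GG_s=\GG_a$.
\end{corollary}

\begin{proof}
The $\sigma$-fields $\GG_a\vee\sigma(\theta_{t_m}Y,\xi_m)$ increase with $m$.
They generate $\ZZ_\infty$, since the $m$-th one determines $H$ after $t_m$,
hence $\theta_{t_m}Z$. Therefore the variables
$\phi=f\,h\,\one_{[\xi_m=w]}$ are total in $L^2(\ZZ_\infty)$, where $f$ is
bounded and $\GG_a$-measurable, $h$ is a bounded function of $\theta_{t_m}Y$,
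and $w$ is a word. For $n>m$, \eqref{basic} and~\eqref{leaves} give
$$\E[\phi|\GG_{t_n}]=f\,\E[h]\;2^{m-n}\sum_e\one_{[L_{m,n}(e)=w]}.$$
By lemma~\ref{uniform}, the average over $e$ tends to a constant in $L^2$ as
$n\to\infty$. So the conditional expectation of $\phi$ given
$\bigcap_{s>a}\GG_s$ is $\GG_a$-measurable, which proves the claim.
\end{proof}

Let $\Gamma_n$ be the group of the permutations $\gamma$ of $\{-1,1\}^n$ of
the form
$$\gamma(e)_i=\kappa_i(e_1,\dots,e_{i-1})\,e_i,\qquad
\kappa_i\text{ with values in }\{-1,1\}.$$
It is generated by the reflections of an $n$-step walk at its stopping times,
and has $2^{2^n-1}$ elements. It is shown in~\cite{BL13} that two such
reflections already act transitively on sequences of signs. What matters now is
that the whole group is too small to match two random functions of these
sequences. For two maps $L,L'$ from $\{-1,1\}^n$ to $\{-1,1\}^5$, set
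$$\mu_n(L,L')=\max_{\gamma\in\Gamma_n}\,2^{-n}\,
\#\{e:L(e)=L'(\gamma(e))\}.$$
The next lemma is Vershik's argument~\cite{Vershik}.

\begin{lemma}\label{count}
Let $n\ge1$ and let $\HH_n\subset\dots\subset\HH_0$ be $\sigma$-fields. Let
$L$ and $L'$ be independent, uniformly distributed, $\HH_n$-measurable random
maps from $\{-1,1\}^n$ to $\{-1,1\}^5$. For $0\le j<n$, let $\zeta_j$ and
$\zeta'_j$ be $\HH_j$-measurable signs, each of which is uniform given
$\HH_{j+1}$. Then
$$P\big[L(\zeta_{n-1},\dots,\zeta_0)=L'(\zeta'_{n-1},\dots,\zeta'_0)\big]
\le\frac12+2^{-2^{n-1}}.$$
\end{lemma}

\begin{proof}
An element of $\Gamma_{j+1}$ consists of a sign and two elements of $\Gamma_j$.
So for any maps $K,K'$ on $\{-1,1\}^{j+1}$,
$$\mu_{j+1}(K,K')=\max_{\kappa=\pm1}\ \frac12\sum_{e=\pm1}
\mu_j\big(K(e,\cdot),K'(\kappa e,\cdot)\big).$$
Set $M_j=\mu_j\big(L(\zeta_{n-1},\dots,\zeta_j,\cdot),
L'(\zeta'_{n-1},\dots,\zeta'_j,\cdot)\big)$. A law on $\{-1,1\}^2$ with uniform
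marginals is a mixture of the uniform laws on the diagonal and on the
antidiagonal. Hence $\E[M_j|\HH_{j+1}]\le M_{j+1}$. The probability to be
bounded is $\E[M_0]$, so it is at most $\E[M_n]=\E[\mu_n(L,L')]$.

For a fixed $\gamma$, the $2^n$ events $\{L(e)=L'(\gamma(e))\}$ are independent
and have probability $1/32$. Summing over $\gamma$ and over the sets of
$2^{n-1}$ sequences $e$, we get
$$P[\mu_n(L,L')\ge1/2]\le2^{2^n}\,2^{2^n}\,32^{-2^{n-1}}=2^{-2^{n-1}}.$$
As $\mu_n\le1$, the result follows.
\end{proof}

\begin{proof}[Proof of proposition~\ref{second}]
By~\eqref{after}, every interval $[s,t]$ with $s>a$ is readable, the event $A$
being the whole space. Since $\GG_a\subset\FF^B_\infty\vee\FF^Y_\infty$,
corollary~\ref{exchange} and lemma~\ref{test} show that $B$ is maximal.
By~\eqref{basic} and~\eqref{after}, $\theta_sY$ is a complement after $s$ for
every $s>a$.

Suppose that $C$ is a complement after $a$, so that
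$\GG_{a+t}=\GG_a\vee\FF^C_t$ for all $t$. Let $\alpha=(B,Z_{\cdot\wedge a})$,
and enlarge the space with an independent copy $C^*$ of $C$. For $n\ge1$, let
$C^{(n)}$ be the Brownian motion which equals $C^*$ on $[0,2^{-n}]$ and has the
same increments as $C$ afterwards. The pairs $(\alpha,C^{(n)})$ and
$(\alpha,C)$ have the same law.

Every $\ZZ_\infty$-measurable variable can be written $\phi=f(\alpha,C)$; set
$\phi^{(n)}=f(\alpha,C^{(n)})$. If $\phi$ depends only on
$(\alpha,\theta_\delta C)$ for some $\delta>0$, then $\phi^{(n)}=\phi$ for
large $n$. Such variables are dense in $L^2(\ZZ_\infty)$, and
$\phi\mapsto\phi^{(n)}$ is an isometry. So $\phi^{(n)}\to\phi$ in $L^2$ for
every square-integrable $\phi$. In particular,
\begin{equation}\label{close}
P[\xi_0^{(n)}=\xi_0]\to1 .
\end{equation}

Fix $n$ and set $\HH_j=\GG_a\vee\FF^C_{2^{-j}}\vee\FF^{C^{(n)}}_{2^{-j}}$ for
$0\le j\le n$. This $\sigma$-field is obtained by adding to $\GG_{t_j}$ the
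path of $C^*$ on $[0,2^{-n}]$, which is independent of $Z$. By~\eqref{basic},
for $j<n$, the sign $\eta_j$ is $\HH_j$-measurable and uniform given
$\HH_{j+1}$. The same holds for $\eta^{(n)}_j$, since $C$ and $C^{(n)}$ play
symmetric roles.

The maps $L=L_{0,n}$ and $L'=L_{0,n}^{(n)}$ are functions of $\alpha$ and of
the paths of $C$ and $C^*$ on $[0,2^{-n}]$, respectively. They are
$\HH_n$-measurable and independent given $\alpha$. By lemma~\ref{uniform},
each of them is uniform given $\alpha$, so they are independent and uniform.
Lemma~\ref{count} and~\eqref{leaves} give
$P[\xi_0^{(n)}=\xi_0]\le1/2+2^{-2^{n-1}}$, which contradicts~\eqref{close}.
Thus $a\notin J(B)$, and no earlier time belongs to $J(B)$ either.
\end{proof}

\section{Proof of the main theorem}\label{s.main}

\begin{proof}[Proof of theorem~\ref{main}]
Propositions~\ref{first} and~\ref{second} deal with the empty set and the open
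half-lines. For $J=[0,+\infty[$, take $B=X$, which is maximal by
lemma~\ref{test}. It remains to treat $J=[a,+\infty[$ with $a>0$.

Let $B$ and $\GG$ be as in section~\ref{s.zeros}. Let $\tilde B$ be equal to
$B$ on $[0,a]$ and have the same increments as $X$ after $a$. It is of the
form~\eqref{form}. Write $\tilde\GG$ for its enlarged filtration.

An interval $[s,t]$ with $s\ge a$ is obviously readable for $\tilde B$. If
$0<s<a$, it is readable by~\eqref{read}, with $A=\{d_s>t\wedge a\}$. Next, for
$s<a$,
$$\tilde\GG_s=(\ZZ_s\vee\FF^B_a)\vee\sigma(\theta_aX).$$
By proposition~\ref{key} and~\eqref{basic},
$\bigcap_{s>0}(\ZZ_s\vee\FF^B_a)\subset\ZZ_a\cap\FF^B_\infty=\FF^B_a$. As
$\theta_aX$ is independent of $\ZZ_a$, lemma~\ref{indep}, point~3, gives
$\bigcap_{s>0}\tilde\GG_s=\FF^{\tilde B}_\infty$. So $\tilde B$ is maximal by
lemma~\ref{test}.

The Brownian motion $\theta_aY$ is a complement of $\tilde B$ after $a$.
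Suppose that $C$ is a complement after some $s<a$. For $u\le a-s$, one has
$\ZZ_{s+u}=\ZZ_s\vee\FF^B_{s+u}\vee\FF^C_u$, and therefore
$\GG_{s+u}=\GG_s\vee\FF^C_u$. The path of $C$ on $[0,a-s]$ is
$\ZZ_a$-measurable and independent of $\ZZ_s\vee\FF^B_a$. Since $\theta_aB$ is
independent of $\ZZ_a$, this path is independent of $\GG_s$. This contradicts
proposition~\ref{first}. Hence $J(\tilde B)=[a,+\infty[$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEKSY}
M.T.~Barlow, M.~\'Emery, F.B.~Knight, S.~Song, M.~Yor,
Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non
browniennes, {\it S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math.
1686, Springer (1998).

\bibitem{BEL09}
J.~Brossard, M.~\'Emery, C.~Leuridan, Maximal Brownian motions,
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).

\bibitem{BEL14}
J.~Brossard, M.~\'Emery, C.~Leuridan, Skew-product decomposition of planar
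Brownian motion and complementability, {\it S\'eminaire de Probabilit\'es
XLVI}, Lecture Notes in Math. 2123, Springer (2014).

\bibitem{BL08}
J.~Brossard, C.~Leuridan, Transformations browniennes et compl\'ements
ind\'ependants~: r\'esultats et probl\`emes ouverts, {\it S\'eminaire de
Probabilit\'es XLI}, Lecture Notes in Math. 1934, Springer (2008).

\bibitem{BL13}
J.~Brossard, C.~Leuridan, Characterising Ocone local martingales with
reflections, {\it S\'eminaire de Probabilit\'es XLV}, Lecture Notes in Math.
2078, Springer (2013).

\bibitem{ES}
M.~\'Emery, W.~Schachermayer, On Vershik's standardness criterion and
Tsirelson's notion of cosiness, {\it S\'eminaire de Probabilit\'es XXXV},
Lecture Notes in Math. 1755, Springer (2001).

\bibitem{Leuridan}
C.~Leuridan, Complementability and maximality in different contexts: ergodic
theory, Brownian and poly-adic filtrations, {\it S\'eminaire de Probabilit\'es
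L}, Lecture Notes in Math. 2252, Springer (2019).

\bibitem{Ornstein}
D.S.~Ornstein, Factors of Bernoulli shifts, {\it Israel J. Math.} 21 (1975).

\bibitem{Smorodinsky}
M.~Smorodinsky, Processes with no standard extension, {\it Israel J. Math.}
107 (1998).

\bibitem{Tsirelson75}
B.~Tsirelson, An example of a stochastic differential equation having no strong
solution, {\it Theory Probab. Appl.} 20 (1975).

\bibitem{Tsirelson97}
B.~Tsirelson, Triple points: from non-Brownian filtrations to harmonic
measures, {\it Geom. Funct. Anal.} 7 (1997).

\bibitem{Vershik}
A.M.~Vershik, The theory of decreasing sequences of measurable partitions,
{\it St. Petersburg Math. J.} 6 (1995).

\bibitem{Yor}
M.~Yor, Tsirel'son's equation in discrete time, {\it Probab. Theory Related
Fields} 91 (1992).

\end{thebibliography}

\end{document}
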